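\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{assu}{Assumption}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local limit theorems for random walks on graphs\\ without a tightness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local limit theorem of Croydon and Hambly for sequences of random walks on graphs assumes that the rescaled transition densities are equicontinuous. We show that, given an invariance principle from one vertex, equicontinuity of bounded harmonic functions already yields a local limit theorem in total variation, together with the sharp pointwise lower bound away from traps. For planar graphs with a time-changed Brownian limit this condition is automatic, whatever the weights. If the scaling is also diffusive, the densities converge off the diagonal exactly at those vertices which are not traps, and examples show that diffusive scaling is the optimal hypothesis for this. In particular, for a fixed planar graph with bounded edges on which the invariance principle holds, the uniform local limit theorem is equivalent to the absence of traps.
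\end{abstract}

\section{Introduction}

An invariance principle determines the chance of finding a random walk in a macroscopic set, whereas a local limit theorem determines the chance of finding it at a given vertex. Building on \cite{BH}, Croydon and Hambly \cite[Theorem 1]{CH} proved that one can pass from the first kind of result to the second if the graphs and their invariant measures converge, and the rescaled transition densities satisfy a tightness (that is, equicontinuity) condition. This remains the standard route to local limit theorems in random media; see the survey \cite{Andres}. Tightness has been derived from parabolic Harnack or oscillation inequalities \cite{ACS,ADS,BH,BS} and from resistance estimates \cite{CH}, all of which need quantitative information about the weights and the geometry. The purpose of this article is to find out how much of the local limit theorem follows without such information.

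We work in a metric space $(E,d)$ whose closed balls are compact, and write $B(x,r)$ for an open ball. Let $\nu$ be a non-atomic Radon measure with support $F\subseteq E$. Let $X$ be a conservative $\nu$-symmetric diffusion on $F$ with a strictly positive, jointly continuous transition density $p_t(x,y)$, which we extend continuously to $x,y\in E$.

For each $n$, let $G^n$ be a connected, locally finite graph, possibly with loops, whose vertex set $V_n\subseteq E$ has finitely many points in each ball. We suppose that, for every ball $B$, the largest distance $\ell_n(B)$ between a vertex in $B$ and one of its neighbours tends to $0$. The edges carry arbitrary positive symmetric weights $\mu^n_{xy}$. Put $\nu^n(\{x\}):=\sum_y\mu^n_{xy}$, and let $X^n$ be the discrete time random walk with transition matrix $P(x,y):=\mu^n_{xy}/\nu^n(\{x\})$. We write $\PP_x$ for the law of either $X^n$ or $X$ started from $x$. As in \cite{CH}, parity is dealt with by considering
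\[q^n_l(x,y):=\frac{P^l(x,y)+P^{l+1}(x,y)}{2\nu^n(\{y\})}.\]
A function $h$ on $V_n$ is harmonic on $B$ if $Ph=h$ on $V_n\cap B$. Sequences may be indexed by any infinite subset of $\mathbb{N}$, and the notation $x_n\to x$ includes the requirements $x_n\in V_n$ and $x\in F$.

\begin{assu}\label{A1}
There exist $\gamma=\gamma(n)\to\infty$ and $\rho_n\to\rho$, defined for all $n$, such that $(X^n_{\lfloor\gamma t\rfloor})_{t\geq0}$ under $\PP_{\rho_n}$ converges in distribution in $D(\mathbb{R}_+,E)$ to $X$ under $\PP_\rho$.
\end{assu}

Our substitute for tightness involves neither time nor a normalisation of volume.

\begin{assu}\label{A2}
If $x_n\to x$, $y_n\to x$, $r>0$, and the functions $h_n:V_n\to[0,1]$ are harmonic on $B(x,r)$, then $h_n(x_n)-h_n(y_n)\to0$.
\end{assu}

These assumptions allow the graphs to contain traps, which may even carry most of $\nu^n$. Let $\tau(x,r)$ be the exit time of $X^n$ from $B(x,r)$, and set $\sigma(x,r):=\tau(x,r)/\gamma$. We call a sequence $x_n\to x$ \emph{free} if
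\[\lim_{r\to0}\limsup_{n\to\infty}\PP_{x_n}(\sigma(x,r)>t)=0,\qquad\forall t>0.\]
This is the case, for instance, if the walks started from $x_n$ converge to $X$ started from $x$. Sets $W_n\subseteq V_n$ form a \emph{free family} if every sequence $x_n\in W_n$ that converges in $E$ has its limit in $F$ and is free. We say that there are \emph{no traps} if $(V_n)$ is a free family. Given numbers $\beta(n)>0$, write
\[m_n:=\beta(n)^{-1}\nu^n,\qquad k^n_t(x,y):=\beta(n)q^n_{\lfloor\gamma t\rfloor}(x,y),\]
and call $(W_n,\beta(n))$ \emph{admissible} if $(W_n)$ is a free family and $m_n(\cdot\cap W_n)\to\nu$ vaguely.

\begin{thm}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, there is an admissible $(W_n,\beta(n))$, with $W_n=V_n$ if there are no traps, such that the following hold whenever $x_n\to x$ and $y_n\to y$ are free and $t_n\to t>0$.
\begin{enumerate}
\item[(a)] For every ball $B$,
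\[\lim_{n\to\infty}\int_B\left|k^n_{t_n}(x_n,z)-\one_{W_n}(z)p_t(x,z)\right|m_n(dz)=0.\]
\item[(b)] $\liminf_{n\to\infty}k^n_{t_n}(x_n,y_n)\geq p_t(x,y)$.
\item[(c)] If $k^n_u(x_n,z)$ is bounded, uniformly in large $n$ and in $(u,z)$ in a neighbourhood of $(t,y)$, then $k^n_{t_n}(x_n,y_n)\to p_t(x,y)$.
\end{enumerate}
Conversely, if the walks converge from every sequence $x_n\to x$, and (a) holds for some admissible $(W_n,\beta(n))$, then Assumption \ref{A2} holds.
\end{thm}

By compactness, the conclusions are uniform over compact time intervals in $(0,\infty)$ and bounded subsets of $W_n$. In particular, under Assumptions \ref{A1} and \ref{A2} and in the absence of traps, the uniform statement
\begin{equation}\label{unif}
\lim_{n\to\infty}\sup_{x,y\in V_n\cap B}\sup_{t\in I}\left|k^n_t(x,y)-p_t(x,y)\right|=0
\end{equation}
holds for all balls $B$ and compact $I\subset(0,\infty)$ if and only if $\sup_{x\in V_n\cap B}k^n_t(x,x)=O(1)$ for all $B$ and $t>0$. Note that convergence of the measures, a hypothesis in \cite{CH}, is here a conclusion, and that nothing is assumed about graph distances. On the other hand, we assume convergence of processes to a diffusion, where \cite{CH} needs only convergence of one-dimensional distributions. A version of (c) for that setting is given at the end of Section \ref{tight}.

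For diffusive scaling we can dispense with heat kernel bounds altogether, provided that a weak form of the elliptic Harnack inequality is available. (The usual, scale-invariant, inequality on macroscopic balls implies both this and Assumption \ref{A2}.)

\begin{assu}\label{A3}
For each $x\in F$ and $r>0$, there exist $\delta,C>0$ such that, for large $n$, every $h:V_n\to\mathbb{R}_+$ that is harmonic on $B(x,r)$ satisfies $\max_{B(x,\delta)}h\leq C\min_{B(x,\delta)}h$.
\end{assu}

\begin{thm}\label{diff}
Suppose Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and that
\begin{equation}\label{mesh}
\ell_n(B)=O(\gamma(n)^{-1/2})\quad\mbox{for every ball $B$.}
\end{equation}
Take $\beta(n)$ from Theorem \ref{main}, and let $x_n\to x$ and $y_n\to y\neq x$. Then $k^n_t(x_n,y_n)\to p_t(x,y)$ for every $t>0$ if and only if both sequences are free. In that case the convergence is uniform for $t$ in compact subsets of $(0,\infty)$.
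\end{thm}

We say that a graph is \emph{drawn in the plane} if its edges, other than loops, are represented by arcs which meet only at common endpoints. For such graphs the conditions on harmonic functions are redundant.

\begin{thm}\label{planar}
Suppose that $E=F=\mathbb{R}^2$ and that, from each starting point, $X$ is a planar Brownian motion reparameterised by a random increasing homeomorphism of $\mathbb{R}_+$. Suppose that the graphs $G^n$ are drawn in the plane, and that the largest diameter of an arc with an endpoint in any given ball tends to $0$. Then Assumption \ref{A1} implies Assumptions \ref{A2} and \ref{A3}. Hence it implies the conclusions of Theorem \ref{main} and, if (\ref{mesh}) holds, those of Theorem \ref{diff}.
\end{thm}

When the sequence is obtained by rescaling one planar graph, we recover the full conclusions of \cite[Theorems 1 and 2]{CH} under a necessary and sufficient condition. In the next statement, $q^G$, $\nu^G$ and $\tau$ refer to the unscaled graph.

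\begin{thm}\label{single}
Let $G$ be a connected, locally finite weighted graph drawn in the plane, with $0\in V(G)$, arcs of bounded diameter, and finitely many vertices in each ball. Suppose that $(n^{-1/2}X^G_{\lfloor nt\rfloor})_{t\geq0}$ under $\PP_0$ converges in distribution to standard Brownian motion. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\lim_{\delta\to0}\limsup_{R\to\infty}R^{-2}\max_{y\in V(G),|y|\leq R}\EE_y\tau(y,\delta R)=0$.
\item[(ii)] There exist $\beta(n)>0$ such that, for every $T_1>0$,
\[\lim_{n\to\infty}\sup_{y\in V(G)}\sup_{t\geq T_1}\left|\beta(n)q^G_{\lfloor nt\rfloor}(0,y)-\frac{1}{2\pi t}e^{-|y|^2/2nt}\right|=0.\]
\end{enumerate}
If they hold, then one can take $\beta(n)=\pi^{-1}\nu^G(B(0,\sqrt n))$.
\end{thm}

Let us indicate the closest earlier work. Parabolic regularity was deduced from elliptic regularity in \cite{GT,HS}, using volume doubling and Sobolev, exit time or resistance estimates on all scales. In \cite{KKM}, conditions involving analyticity and ultracontractivity are given under which the strong Feller property passes from a resolvent to its semigroup. Our argument for Theorem \ref{main} uses only reversibility at the corresponding step. It was suggested by Fukushima's theorem that, for a symmetric process, absolute continuity passes from the resolvent to the semigroup \cite[Section 4.2]{FOT}. Pointwise off-diagonal bounds, such as the one behind Theorem \ref{diff}, are normally deduced from on-diagonal bounds (see \cite{CGZ}), but the latter can fail under our hypotheses. Finally, the discovery that planarity and convergence from one vertex control harmonic functions at all vertices is due to Yadin and Yehudayoff \cite{YY}. The first assertion of Theorem \ref{planar} is a variant of their Poisson kernel estimate, for which we give a short proof; what is new is its consequence for transition densities.

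Section \ref{tight} derives regularity of the semigroups from Assumption \ref{A2}, and Theorem \ref{main} is proved in Section \ref{proof}. Theorem \ref{diff} is established in Section \ref{diffsec}, and Theorems \ref{planar} and \ref{single} in Section \ref{planarsec}. The examples of Section \ref{examples} show that the restrictions in these results are needed. Throughout, $c$ and $C$ are positive constants that do not depend on $n$.

\section{Harmonic functions and tightness}\label{tight}

Assumption \ref{A1} is not used in this section. Define
\[Q^n_t:=\tfrac12P^{\lfloor\gamma t\rfloor}(I+P),\qquad U^n_\lambda:=\int_0^\infty e^{-\lambda t}P^{\lfloor\gamma t\rfloor}dt,\quad\lambda\geq1,\]
so that $k^n_t$ is the kernel of $Q^n_t$ with respect to $m_n$. These operators are self-adjoint contractions of $L^2(m_n)$, whose inner product and norm we denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The semigroup and resolvent of $X$ are written $T_t$ and $U_\lambda$. By Scheff\'e's lemma, if $f$ is bounded and measurable, then $T_tf(x)$ is continuous on $(0,\infty)\times F$ and $U_\lambda f$ is continuous on $F$.

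Assumption \ref{A2} is equivalent to requiring, for $x\in F$ and $r>0$, that
\begin{equation}\label{osc}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_h\sup_{y,z\in V_n\cap B(x,\delta)}|h(y)-h(z)|=0,
\end{equation}
where $h$ ranges over $[0,1]$-valued functions harmonic on $B(x,r)$. Indeed, if (\ref{osc}) fails, we can select offending functions and vertices with $\delta=1/j$ and $n=n_j\to\infty$. We will often pass between sequential and uniform statements in this way.

\begin{lem}\label{res}
Suppose Assumption \ref{A2} holds, and let $|f_n|\leq1$, $\lambda\geq1$, $x\in F$ and $r,\varepsilon>0$. There exist $\delta\in(0,r)$ and numbers $c_n$ such that, for large $n$,
\[|U^n_\lambda f_n(y)-c_n|\leq\varepsilon+2\EE_y\big(1-e^{-\sigma(x,r)}\big),\qquad\forall y\in V_n\cap B(x,\delta).\]
In particular, $U^n_\lambda f_n(x_n)-U^n_\lambda f_n(y_n)\to0$ for free sequences $x_n,y_n\to x$.
\end{lem}
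\begin{proof}
Write $\tau=\tau(x,r)$ and $\sigma=\sigma(x,r)$. The function $h_n(y):=\EE_y(U^n_\lambda f_n(X^n_\tau);\tau<\infty)$ is bounded by $1$ and harmonic on $B(x,r)$. By the strong Markov property,
\[|U^n_\lambda f_n(y)-h_n(y)|\leq2\lambda^{-1}\EE_y(1-e^{-\lambda\sigma})\leq2\EE_y(1-e^{-\sigma}).\]
Now apply (\ref{osc}). For the last claim, let $n\to\infty$ and then $r,\varepsilon\to0$.
\end{proof}

Consequently, if $(W_n)$ is a free family, $x_n\to x$ is free and $(f_n)$ is uniformly bounded,
\begin{equation}\label{resunif}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{y\in W_n\cap B(x,\delta)}|U^n_\lambda f_n(y)-U^n_\lambda f_n(x_n)|=0.
\end{equation}
We next remove the average over time. The idea is to run the walk for a random number of steps, after which its law is controlled by the resolvent, and to treat the remaining time with a maximal inequality of the type introduced by Stein \cite{Stein}.

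\begin{propn}\label{semi}
Suppose Assumption \ref{A2} holds and $(W_n,\beta(n))$ is admissible. Let $x_n\to x$ be free, $|f_n|\leq1$ and $\sup_n\|f_n\|<\infty$. Then every subsequence has a further subsequence along which $t\mapsto Q^n_tf_n(x_n)$ converges locally uniformly on $(0,\infty)$ to a bounded continuous function $\varphi$. This function is determined by
\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda t}\varphi(t)dt=\lim_{n\to\infty}U^n_\lambda f_n(x_n),\qquad\forall\lambda\in\mathbb{N}.
\end{equation}
\end{propn}
\begin{proof}
Let $a=a(n)$ and $j=j(n)$ be non-negative integers with $a/\gamma\to t>0$ and $j/\gamma\to0$, and set $v_l:=\frac12P^l(P^j-I)(I+P)f_n$. We claim that $v_a(x_n)\to0$.

For $\xi\in[-1,1]$, we have $|\xi^j-1|(1+\xi)\leq j(1-\xi^2)$, and $|\xi|^l(1-\xi^2)^i\leq Cl^{-i}$ for $i=1,2$. The spectral theorem therefore gives $\|v_l\|\leq Cj/l$ and $\|v_{l+2}-v_l\|\leq Cj/l^2$. Let $b:=\lceil a/2\rceil$ and $w_n:=\max_{b\leq l\leq a}|v_l|$. Then $w_n\leq2$, and
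\[\|w_n\|\leq\|v_b\|+\|v_{b+1}\|+\sum_{l\geq b}\|v_{l+2}-v_l\|\leq Cj/a\to0.\]
Hence $\|U^n_1w_n\|\to0$. Since $\liminf_nm_n(W_n\cap B(x,\delta))>0$, the minimum of $U^n_1w_n$ over $W_n\cap B(x,\delta)$ tends to $0$ for each $\delta>0$, and (\ref{resunif}) shows that $U^n_1w_n(x_n)\to0$. Now $|v_a|=|P^iv_{a-i}|\leq P^iw_n$ for $0\leq i\leq a-b$. Averaging over $i$,
\[|v_a(x_n)|\leq\frac{1}{a-b+1}\sum_{i=0}^{a-b}P^iw_n(x_n)\leq CU^n_1w_n(x_n)\to0,\]
as claimed.

Thus the functions $t\mapsto Q^n_tf_n(x_n)$ are asymptotically equicontinuous on compact subsets of $(0,\infty)$, and the Arzel\`a--Ascoli argument provides $\varphi$. Their Laplace transforms differ from $U^n_\lambda f_n(x_n)$ by $O(1/\gamma)$, which gives (\ref{lap}). This determines $\varphi$ by the Weierstrass approximation theorem in the variable $e^{-t}$.
\end{proof}

This already has a consequence that does not involve a limiting process. Suppose that Assumption \ref{A2} holds, $(V_n,\beta(n))$ is admissible, and $\sup_yk^n_s(\rho_n,y)=O(1)$ for each $s>0$. The functions $f_n(y):=P^{\lfloor\gamma s\rfloor}(\rho_n,y)/m_n(\{y\})$ are then bounded, both uniformly and in $L^2(m_n)$. By Lemma \ref{res}, the limit in (\ref{lap}) does not depend on the choice of $x_n\to x$. Taking $s<t$, we find that $k^n_{t_n}(\rho_n,x_n)-k^n_{t_n}(\rho_n,y_n)\to0$ whenever $x_n,y_n\to x$ and $t_n\to t>0$. Under Assumption 1 of \cite{CH}, this is the tightness condition required in \cite[Theorem 1]{CH}.

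\section{Proof of the general local limit theorem}\label{proof}

Except in the proof of the converse, Assumptions \ref{A1} and \ref{A2} are in force throughout this section. Our first task is to construct $W_n$ and $\beta(n)$. The probability measures $\pi_n:=U^n_1(\rho_n,\cdot)$ converge weakly to $\pi_\infty:=U_1(\rho,\cdot)$, whose support is $F$. Thus, if $A_n\subseteq V_n$ and $\pi_n(A_n)\to1$, then each point of $F$ is the limit of a sequence taken from the sets $A_n$.

\begin{lem}\label{family}
There is a free family with $\pi_n(W_n)\to1$. For any such family, any free sequence $x_n\to x$, $\lambda\in\mathbb{N}$ and $f\in C_c(E)$,
\begin{equation}\label{resconv}
\lim_{n\to\infty}U^n_\lambda(f\one_{W_n})(x_n)=U_\lambda f(x).
\end{equation}
\end{lem}
\begin{proof}
Let $S,S'$ be independent exponential variables with rates $1$ and $\lambda$, independent of the processes. Since $X$ is continuous, Assumption \ref{A1} implies that $(X^n_{\lfloor\gamma S\rfloor},X^n_{\lfloor\gamma S\rfloor+\lfloor\gamma S'\rfloor})$ converges in distribution to $(X_S,X_{S+S'})$. This has two consequences. First, fix a bounded continuous extension of $U_\lambda f$ to $E$, and put $\Delta_n:=U^n_\lambda f-U_\lambda f$. Then $\int\psi\Delta_nd\pi_n\to0$ for every bounded continuous $\psi$. Second, taking $\lambda=1$ and noting that $\theta_n(y,r):=\EE_y(1-e^{-\sigma(y,r)})\leq U^n_1(y,B(y,r))$, we have
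\[\lim_{r\to0}\limsup_{n\to\infty}\int\theta_n(y,r)\pi_n(dy)\leq\PP_\rho(X_S=X_{S+S'})=0.\]

We claim that $\int|\Delta_n|d\pi_n\to0$, and may assume $|f|\leq1$. Given $\varepsilon>0$, choose $r$ with $\limsup_n\int\theta_n(\cdot,2r)d\pi_n\leq\varepsilon$, and a compact $K\subseteq F$ with $\pi_\infty(K)\geq1-\varepsilon$. By Lemma \ref{res} and the continuity of $U_\lambda f$, we can cover $K$ by finitely many balls $B_i$ such that, for large $n$ and suitable numbers $c_{n,i}$,
\[|\Delta_n-c_{n,i}|\leq e_n:=2\varepsilon+2\theta_n(\cdot,2r)\quad\mbox{on }V_n\cap B_i.\]
Take continuous $\psi_i\geq0$ supported in $B_i$ such that $\sum_i\psi_i\leq1$, with equality on $K$. Then
\[\int\psi_i|\Delta_n|d\pi_n\leq2\int\psi_ie_nd\pi_n+\left|\int\psi_i\Delta_nd\pi_n\right|.\]
Summing over $i$ gives $\limsup_n\int|\Delta_n|d\pi_n\leq C\varepsilon$, which proves the claim.

Let $\Delta_{n,j}$, $j\geq1$, be the functions obtained as $\lambda$ ranges over $\mathbb{N}$ and $f$ over a countable uniformly dense subset of $C_c(E)$. Define
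\[D_n:=1\wedge d(\cdot,F)+\sum_{j\geq1}2^{-j}(1\wedge|\Delta_{n,j}|).\]
As $\int D_nd\pi_n\to0$, there are $\varepsilon_n\to0$ for which $W_n:=\{D_n\leq\varepsilon_n\}$ satisfies $\pi_n(W_n)\to1$. If $x_n\in W_n$ converges to $x$, then $x\in F$ and
\begin{equation}\label{resconv0}
U^n_\lambda f(x_n)\to U_\lambda f(x),\qquad\forall\lambda\in\mathbb{N},\ f\in C_c(E).
\end{equation}
It follows that $\limsup_n\EE_{x_n}(1-e^{-\sigma(x,r)})\leq U_1(x,B(x,2r))$, which vanishes as $r\to0$. So $(W_n)$ is a free family. Every point of $F$ can be approached from within it, and therefore Lemma \ref{res} extends (\ref{resconv0}) to all free sequences.

Finally, for any free family with $\pi_n(W_n)\to1$, the Cauchy--Schwarz inequality gives
\[\int U^n_1\one_{W_n^c}d\pi_n=\sum_{l\geq0}(l+1)(1-e^{-1/\gamma})^2e^{-l/\gamma}\PP_{\rho_n}(X^n_l\notin W_n)\leq C\pi_n(W_n^c)^{1/2}\to0.\]
Hence each $x\in F$ is the limit of some $x_n\in W_n$ with $U^n_1\one_{W_n^c}(x_n)\to0$. By Lemma \ref{res}, the latter limit holds along every free sequence. Together with (\ref{resconv0}), this yields (\ref{resconv}).
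\end{proof}

The limiting measure can now be identified from reversibility. (Reversibility is used for a related purpose, to identify a time change, in \cite{BG}.)

\begin{lem}\label{volume}
For every free family with $\pi_n(W_n)\to1$, there exist $\beta(n)>0$ such that $(W_n,\beta(n))$ is admissible.
\end{lem}
\begin{proof}
Fix a non-negative $g_0\in C_c(E)$ with $\int g_0d\nu=1$, and set $\beta(n):=\int_{W_n}g_0d\nu^n$, which is positive for large $n$. For non-negative $f,g\in C_c(E)$,
\[\int_{W_n}f\,U^n_1(g\one_{W_n})dm_n=\int_{W_n}g\,U^n_1(f\one_{W_n})dm_n.\]
The convergence at (\ref{resconv}) is uniform on bounded subsets of $W_n$, and $U_1g_0>0$ on $F$. Taking $g=g_0$, we thus see that $\int_{W_n}fdm_n$ is bounded. So the measures $m_n(\cdot\cap W_n)$ are vaguely relatively compact. Any limit point $m$ is carried by $F$, and satisfies $\int g_0dm=1$ and $\int fU_1g\,dm=\int gU_1f\,dm$. With $u(x,y):=\int_0^\infty e^{-t}p_t(x,y)dt$, this says that the locally finite measures $u\cdot(m\otimes\nu)$ and $u\cdot(\nu\otimes m)$ coincide. Since $u>0$, we obtain $m\otimes\nu=\nu\otimes m$, whence $m=\nu$.
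\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(W_n,\beta(n))$ from the two lemmas, choosing $W_n=V_n$ if there are no traps.

(a) Let $f_n$ be the sign of $k^n_{t_n}(x_n,\cdot)-p_t(x,\cdot)$ on $W_n\cap B$, and zero elsewhere. It suffices to work along subsequences for which $f_nm_n$ converges weakly. The limit has the form $f\nu$, with $|f|\leq1$ of compact support. For $\psi\in C_c(E)$ and $\lambda\in\mathbb{N}$, symmetry and (\ref{resconv}) give
\[\int_{W_n}\psi\,U^n_\lambda f_n\,dm_n=\int f_nU^n_\lambda(\psi\one_{W_n})dm_n\to\int fU_\lambda\psi\,d\nu=\int\psi\,U_\lambda f\,d\nu.\]
Choose $\psi\geq0$ with $\int\psi d\nu=1$, and let its support shrink to $x$. By (\ref{resunif}), we deduce that $U^n_\lambda f_n(x_n)\to U_\lambda f(x)$. Proposition \ref{semi} then shows that $Q^n_{t_n}f_n(x_n)\to T_tf(x)$. This is also the limit of $\int f_np_t(x,\cdot)dm_n$, and so
\[\int_{W_n\cap B}|k^n_{t_n}(x_n,z)-p_t(x,z)|m_n(dz)\to0.\]
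Because $B$ is arbitrary and both kernels have total mass one, we also have $Q^n_{t_n}(x_n,W_n^c)\to0$. This proves (a). Note further that $Q^n_{t_n}(x_n,\cdot)\to T_t(x,\cdot)$ weakly, and that $Q^n_{t_n}(x_n,A_n)\to0$ whenever $m_n(A_n)\to0$.

(b) Given $\varepsilon>0$, choose $\eta\in(0,t/4)$ such that $|p_u(x,z)-p_t(x,y)|\leq\varepsilon$ for $|u-t|\leq\eta$ and $z\in B(y,\eta)$. Let $s\in(0,\eta)$ and $a:=\lfloor\gamma s\rfloor$. Under $\PP_{y_n}$, the process
\[M_i:=k^n_{t_n-i/\gamma}(x_n,X^n_i),\qquad0\leq i\leq a,\]
is a non-negative martingale with $M_0=k^n_{t_n}(x_n,y_n)$. By (a) for $(x_n)$, the set of $z\in W_n\cap B(y,\eta)$ for which $|k^n_{t_n-a/\gamma}(x_n,z)-p_t(x,y)|>2\varepsilon$ has $m_n$-measure tending to $0$. Applying (a) to $(y_n)$, and using $P^a(y_n,\cdot)\leq2Q^n_s(y_n,\cdot)$, we obtain
\begin{equation}\label{mart}
\limsup_{n\to\infty}\PP_{y_n}\left(|M_a-p_t(x,y)|>2\varepsilon\right)\leq2\PP_y(X_s\notin B(y,\eta)).
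\end{equation}
Letting $s\to0$ and then $\varepsilon\to0$ proves (b).

(c) Decrease $\eta$ so that the assumed bound holds for $|u-t|\leq2\eta$ and $z\in B(y,2\eta)$, and so that $F\not\subseteq B(y,3\eta)$. For large $n$, the martingale stopped at $a\wedge\tau(y,\eta)$ is then bounded by a constant independent of $s$. By (\ref{mart}) and optional stopping, it is enough to show that
\begin{equation}\label{slow}
\lim_{s\to0}\limsup_{n\to\infty}\PP_{y_n}(\sigma(y,\eta)\leq s)=0.
\end{equation}
This probability is at most $h_{n,s}(y_n)$, where
\[h_{n,s}(z):=\PP_z\big(\sigma(y,\eta)\leq\sigma(y,\eta/2)+s<\infty\big)\]
is harmonic on $B(y,\eta/2)$. Given $\varepsilon'>0$, (\ref{osc}) provides $\delta<\eta/2$, independent of $s$, such that for large $n$
\[h_{n,s}(y_n)\leq\varepsilon'+\pi_n(B(y,\delta))^{-1}\int_{B(y,\delta)}h_{n,s}d\pi_n.\]
Here $\liminf_n\pi_n(B(y,\delta))>0$. For any $K>0$, the integral is bounded by the sum of two probabilities for the rescaled walk started at $\rho_n$. The first is that it remains in $B(y,\eta)$ for a time $K$ after the exponential time $S$. This is small for large $K$ and $n$, since positivity and continuity of $p$ imply that $X$ almost surely leaves $B(y,2\eta)$. The second is that it moves a distance $\eta/3$ within a time $s$, before time $S+K+1$. For fixed $K$, this vanishes as $n\to\infty$ and then $s\to0$, by continuity of $X$. Thus (\ref{slow}) holds.

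For the converse, let $x_n,y_n,h_n$ be as in Assumption \ref{A2}. Both sequences are free, so by (a) the total variation distance between $Q^n_s(x_n,\cdot)$ and $Q^n_s(y_n,\cdot)$ tends to $0$ for each $s>0$. Optional stopping gives $|h_n(x_n)-Q^n_sh_n(x_n)|\leq\PP_{x_n}(\tau(x,r)\leq\gamma s+1)$, and similarly for $y_n$. By convergence of the walks, these probabilities vanish as $n\to\infty$ and then $s\to0$. Hence $h_n(x_n)-h_n(y_n)\to0$.
\end{proof}

The criterion stated for (\ref{unif}) follows from (c), because the Cauchy--Schwarz inequality gives $k^n_u(x,y)\leq2(k^n_t(x,x)k^n_t(y,y))^{1/2}$ for $u\geq t+1/\gamma$.

\section{Diffusive scaling and off-diagonal estimates}\label{diffsec}

Here we suppose that Assumption \ref{A3} holds and that $(W_n,\beta(n))$ is admissible. Write $c_{zz'}:=\mu^n_{zz'}/\beta(n)$ and $\mathcal{E}(f,g):=\gamma\langle(I-P)f,g\rangle$, with $\mathcal{E}(f):=\mathcal{E}(f,f)$. The Harnack inequality is used only to show that exit distributions have bounded energy.

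\begin{lem}\label{energy}
Let $x\in F$. For all sufficiently small $r>0$, there exist $\delta\in(0,r)$ and $C$ such that, for large $n$, all $y\in V_n\cap B(x,\delta)$ and all non-negative $f\in L^2(m_n)$,
\[\EE_yf(X^n_{\tau(x,r)})\leq C\left(\mathcal{E}(f)+\|f\|^2\right)^{1/2}.\]
\end{lem}
\begin{proof}
Write $B=B(x,r)$ and $\tau=\tau(x,r)$. If $r$ is small and $n$ large, then $\PP_z(\tau>\gamma)\leq1/2$ for every $z\in W_n\cap B$; otherwise we could extract from the $W_n$ a sequence converging to $x$ that is not free. In particular $V_n\not\subseteq B$, so $\tau$ has finite mean from every vertex. Define
\[\phi(z):=\gamma^{-1}\EE_z\sum_{i<\tau}\one_{W_n}(X^n_i).\]
By the Markov property, $\max\phi\leq2+\frac12\max\phi$, so $\phi\leq4$. Moreover, $\mathcal{E}(\phi,g)=\int_{W_n}g\,dm_n$ for all $g$ vanishing outside $B$. Hence $\mathcal{E}(\phi)\leq4m_n(W_n\cap B)\leq C$.

Let $h(z):=\EE_zf(X^n_\tau)$. Then $h-f$ vanishes outside $B$ and $\mathcal{E}(|h-f|)\leq\mathcal{E}(h-f)\leq\mathcal{E}(f)$. Consequently
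\[\int_{W_n\cap B}h\,dm_n\leq C\|f\|+\mathcal{E}(\phi,|h-f|)\leq C\|f\|+C\mathcal{E}(f)^{1/2}.\]
With $\delta<r$ as in Assumption \ref{A3}, the left-hand side is at least $c\,m_n(W_n\cap B(x,\delta))h(y)$, and the lemma follows.
\end{proof}

To convert this into a bound at a fixed time, we show that the generating function of the transition density decays at high frequencies. The commutator estimate involved is of Combes--Thomas type \cite{CT}.

\begin{propn}\label{offdiag}
Suppose in addition that (\ref{mesh}) holds. For distinct $x,y\in F$, there exist $\delta,C>0$ such that, for large $n$,
\[k^n_t(x',y')\leq Ce^t,\qquad\forall t\geq0,\ x'\in V_n\cap B(x,\delta),\ y'\in V_n\cap B(y,\delta).\]
\end{propn}
\begin{proof}
Choose $r<d(x,y)/11$ and $\delta$ so that Lemma \ref{energy} applies at both $x$ and $y$. Take $n$ so large that edges with an endpoint in $B(x,r)\cup B(y,10r)$ have length less than $r$. For $\xi\in\mathbb{C}$ with $|\xi|=e^{-1/\gamma}$, define
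\[a(z):=\frac{\EE_{x'}(\xi^{\tau(x,r)};X^n_{\tau(x,r)}=z)}{m_n(\{z\})},\qquad b(z):=\frac{\EE_{y'}(\xi^{\tau(y,r)};X^n_{\tau(y,r)}=z)}{m_n(\{z\})}.\]
These functions are supported in $B(x,2r)$ and $B(y,2r)$ respectively. Split a path from $x'$ to $y'$ at its first vertex outside $B(x,r)$ and its last vertex outside $B(y,r)$, and reverse the final part. This gives
\begin{equation}\label{gf}
\Phi(\xi):=\sum_{l\geq0}\xi^l\frac{P^l(x',y')}{m_n(\{y'\})}=\int b\,(I-\xi P)^{-1}a\,dm_n.
\end{equation}
Write $\xi=se^{-1/\gamma+i\theta}$, where $s\in\{-1,1\}$ and $|\theta|\leq\pi/2$. Then
\[I-\xi P=s\xi\gamma^{-1}(\zeta+L),\qquad L:=\gamma(I-sP),\qquad\zeta:=\gamma(e^{1/\gamma-i\theta}-1).\]
Observe that $|\zeta|\geq1\vee\gamma|\sin\theta|$ and $\mathrm{Re}\,\zeta\geq-|\mathrm{Im}\,\zeta|$. For complex $f\in L^2(m_n)$,
\[\langle Lf,f\rangle=\frac\gamma2\sum_{z,z'}c_{zz'}|f(z')-sf(z)|^2\geq\mathcal{E}(|f|).\]
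Set $N(f)^2:=\langle Lf,f\rangle+|\zeta|\|f\|^2$. Since $|\arg\zeta|\leq3\pi/4$, and by Lemma \ref{energy}, we have
\begin{equation}\label{coer}
N(f)^2\leq C|\langle(\zeta+L)f,f\rangle|,\qquad\int(|a|+|b|)|f|dm_n\leq CN(f),
\end{equation}
uniformly in $\xi$. In particular, $v:=(\zeta+L)^{-1}a$ satisfies $N(v)\leq C$.

Let $\chi_0:=1$. For $j=1,\dots,4$, let $\chi_j:E\to[0,1]$ be an $r^{-1}$-Lipschitz function equal to $1$ on $B(y,(10-2j)r)$ and to $0$ outside $B(y,(11-2j)r)$. Fix $j\geq1$, and put $g:=\chi_{j-1}v$ and $w:=\chi_jv$. We have $\chi_ja=0$, and $g=v$ at both ends of any edge on which $\chi_j$ is not constant. Therefore
\begin{align*}
\langle(\zeta+L)w,w\rangle&=-s\gamma\sum_{z,z'}c_{zz'}(\chi_j(z')-\chi_j(z))g(z')\bar w(z)\\
&=-\frac{s\gamma}{2}\sum_{z,z'}c_{zz'}(\chi_j(z')-\chi_j(z))\big[g(z')\bar w(z)-g(z)\bar w(z')\big].
\end{align*}
The square bracket equals $(g(z')-sg(z))\bar w(z)-g(z)(\bar w(z')-s\bar w(z))$, and (\ref{mesh}) gives $|\chi_j(z')-\chi_j(z)|\leq C\gamma^{-1/2}$ on edges. By (\ref{coer}) and the Cauchy--Schwarz inequality,
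\[N(w)^2\leq C\left(\langle Lg,g\rangle^{1/2}\|w\|+\|g\|\langle Lw,w\rangle^{1/2}\right)\leq C|\zeta|^{-1/2}N(g)N(w).\]
Applying this four times, we find that $N(\chi_4v)\leq C|\zeta|^{-2}$. As $\chi_4=1$ on the support of $b$, it follows from (\ref{gf}) and (\ref{coer}) that
\[|\Phi(\xi)|\leq C\gamma(1+\gamma|\theta|)^{-2}.\]
The integral of the right-hand side over $\theta$ is bounded independently of $n$. Cauchy's formula thus yields $P^l(x',y')/m_n(\{y'\})\leq Ce^{l/\gamma}$ for every $l\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
If both sequences are free, combine Proposition \ref{offdiag} with Theorem \ref{main}(c).

For necessity, let $g_n$ be the symmetric kernel of $U^n_2$ with respect to $m_n$, and put $g:=\int_0^\infty e^{-2t}p_t(x,y)dt$. Off the diagonal, $\int_0^\infty e^{-2t}k^n_tdt=\frac12(1+e^{2/\gamma})g_n$. By Proposition \ref{offdiag}, $g_n\leq C$ near $(x,y)$. By dominated convergence, $g_n(z_n,z_n')\to g\in(0,\infty)$ for any $z_n\to x$ and $z_n'\to y$ along which $k^n_t\to p_t(x,y)$ for all $t$, and in particular for free sequences. For small $r$ and $z$ near $x$, the strong Markov property gives
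\begin{equation}\label{green}
g_n(z,z')=\EE_{z'}\left(e^{-2\sigma(y,r)}g_n(z,X^n_{\tau(y,r)})\right).
\end{equation}

Let $z_n\to x$ and $z_n'\to y$ be arbitrary, and let $z_n''\to y$ be free. The function $h_n(z'):=\EE_{z'}(C\wedge g_n(z_n,X^n_{\tau(y,r)}))$ is harmonic on $B(y,r)$. By (\ref{green}) and Assumption \ref{A2},
\[g_n(z_n,z_n')\leq h_n(z_n')=h_n(z_n'')+o(1)\leq g_n(z_n,z_n'')+C\EE_{z_n''}\big(1-e^{-2\sigma(y,r)}\big)+o(1).\]
Letting $r\to0$, we see that replacing $(z_n')$ by a free sequence cannot decrease the upper limit of $g_n$. The same applies in the first variable, and so $\limsup_ng_n(z_n,z_n')\leq g$. Consequently
\[\lim_{r\to0}\limsup_{n\to\infty}\max_{z'\in V_n\cap B(y,2r)}g_n(x_n,z')\leq g.\]
If $k^n_t(x_n,y_n)\to p_t(x,y)$ for all $t$, then $g_n(x_n,y_n)\to g$, and (\ref{green}) now forces
\[\lim_{r\to0}\liminf_{n\to\infty}\EE_{y_n}e^{-2\sigma(y,r)}=1.\]
Thus $(y_n)$ is free, and by symmetry so is $(x_n)$.
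\end{proof}

\section{Local limit theorems for planar graphs}\label{planarsec}

As in \cite{YY}, we combine the maximum principle with the fact that the walk makes loops. Our proof compares the polynomial cost of making many loops with the exponential cost of many upcrossings by a non-negative martingale, the latter being Dubins' inequality \cite{Dubins}.

\begin{proof}[Proof of Theorem \ref{planar}]
Let $x_n,y_n\to x$, let $h_n\geq0$ be harmonic on $B(x,r)$, and fix $\eta\in(0,1)$. We will show that $h_n(y_n)\geq\eta h_n(x_n)$ for large $n$. This implies Assumption \ref{A2}, and also Assumption \ref{A3} with $C=2$.

Suppose instead that $h_n(y_n)<\eta h_n(x_n)$ along a subsequence. For large $n$ there are vertices outside $B(x,r)$. The maximum principle therefore provides paths $\Gamma_n^+$ and $\Gamma_n^-$ in $G^n$, from $x_n$ and $y_n$ respectively to the complement of $B(x,r)$, with $h_n\geq h_n(x_n)$ on $\Gamma_n^+$ and $h_n\leq h_n(y_n)$ on $\Gamma_n^-$. By optional stopping, the walk started on $\Gamma_n^-$ hits $\Gamma_n^+$ before leaving $B(x,r)$ with probability at most $\eta$. Let $A_{n,N}$ be the event that, from time $\lfloor\gamma\rfloor$ until it is next outside $B(x,r)$, the walk makes $N$ successive passages from $\Gamma_n^-$ to $\Gamma_n^+$. By the strong Markov property,
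\begin{equation}\label{up}
\PP_{\rho_n}(A_{n,N})\leq\eta^N.
\end{equation}

Say that a continuous path on a compact time interval \emph{surrounds} $x$ if, for some $\varepsilon>0$, every continuous path within uniform distance $\varepsilon$ of it meets all curves from $B(x,\varepsilon)$ to infinity. This is an open condition. It is satisfied by a polygonal path which goes once around $x$ and closes up by crossing itself transversally.

Divide the trajectory of $X$ after time $1$ into stages, each of which ends when the distance to $x$ has doubled or halved. The values of $\log_2|X-x|$ at the ends of the stages form a simple symmetric random walk. By the support theorem and the scale and rotation invariance of Brownian motion, each stage surrounds $x$ with a fixed probability $p_0>0$, given the previous ones. With positive probability, $X_1\in B(x,r/4)\setminus\{x\}$. Given this, with probability at least $cN^{-1/2}$ the simple symmetric walk does not exceed its initial value during the first $\lceil4N/p_0\rceil$ stages, in which case $X$ stays in $B(x,r/2)$ throughout them. The probability that fewer than $2N$ of these stages surround $x$ is at most $e^{-cN}$.

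Let $O_{N,\varepsilon}$ be the interior in $C(\mathbb{R}_+,\mathbb{R}^2)$ of the set of $\omega$ for which there exist $1=t_0<\dots<t_{2N}$ such that each $\omega([t_{i-1},t_i])$ lies in $B(x,r/2)$ and meets all curves from $B(x,\varepsilon)$ to infinity. We have shown that, for each large $N$, there is an $\varepsilon>0$ with $\PP_\rho(X\in O_{N,\varepsilon})\geq cN^{-1/2}$, where $c$ does not depend on $N$.

The rescaled walk, interpolated along the arcs, converges in distribution to $X$. If it belongs to $O_{N,\varepsilon}$ and $n$ is large, then each of the $2N$ pieces meets the drawings of both $\Gamma_n^-$ and $\Gamma_n^+$. Since arcs meet only at common endpoints, whenever the interpolated walk is on the drawing of one of these paths at (unscaled) time $u$, the vertex $X^n_{\lfloor u\rfloor}$ belongs to that path. Hence $A_{n,N}$ occurs. The portmanteau theorem and (\ref{up}) now give $cN^{-1/2}\leq\eta^N$, which is false for large $N$.
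\end{proof}

For a single graph, the off-diagonal estimate is available on every large scale, and this allows us to reach the diagonal by iteration.

\begin{proof}[Proof of Theorem \ref{single}]
Set $G^n:=n^{-1/2}G$ and $\gamma(n):=n$, so that Theorem \ref{planar} applies and (\ref{mesh}) holds. The constant sequence $0$ is free. In this proof, balls and exit times refer to $G$, and $\ell$ is a bound on the diameters of its arcs.

Assume (i). By Markov's inequality there are no traps. Theorem \ref{main} therefore holds with $W_n=V_n$. Admissibility shows that we may take $\beta(n)=\pi^{-1}\nu^G(B(0,\sqrt n))$, and that $\beta(\lfloor tn\rfloor)/\beta(n)\to t$ for each $t>0$. Write $u_l(y):=q^G_l(0,y)$, so that $u_{l+1}=Pu_l$. We claim that, for each $\delta>0$ and all large $n$,
\begin{equation}\label{outer}
\beta(n)u_l(y)\leq C_\delta,\qquad\forall l\leq n,\ |y|\geq\delta\sqrt n.
\end{equation}
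On the shell $\delta\sqrt n\leq|y|\leq\delta\sqrt n+\ell$, this follows from Proposition \ref{offdiag} and compactness of the circle. For $y$ outside the shell, stop the martingale $(u_{l-i}(X^G_i))_{0\leq i\leq l}$ when the walk hits the shell, and use that $u_0(z)=0$ for $|z|>\ell$.

The quantity $S(l):=\sup_yu_l(y)$ is finite and non-increasing in $l$. By (i), we can choose $\delta$ so that $\max_y\PP_y(\tau(0,\delta\sqrt n)>n/2)\leq1/6$ for large $n$. Stopping $u_{n-i}(X^G_i)$ at $\tau(0,\delta\sqrt n)\wedge\lceil n/2\rceil$, and using (\ref{outer}), we obtain for large $n$
\[\beta(n)S(n)\leq C_\delta+\tfrac16\beta(n)S(\lfloor n/2\rfloor)\leq C_\delta+\tfrac12\beta(\lfloor n/2\rfloor)S(\lfloor n/2\rfloor).\]
Hence $\beta(n)S(n)$ is bounded, and so
\begin{equation}\label{sup}
\limsup_{n\to\infty}\beta(n)S(\lfloor nt\rfloor)\leq C/t,\qquad\forall t>0.
\end{equation}
For each $K\in\mathbb{N}$, Theorem \ref{main}(c) now gives the convergence in (ii) uniformly over $T_1\leq t\leq K^2$ and $|y|\leq K\sqrt n$. On the rest of the range, $\beta(n)u_{\lfloor nt\rfloor}(y)$ is asymptotically at most $CK^{-2}$. This follows from (\ref{sup}) when $t\geq K^2$, and otherwise from (\ref{outer}) with $\delta=1$ and $K^2n$ in place of $n$. The Gaussian density obeys the same bound there. Letting $K\to\infty$ proves (ii).

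Now assume (ii). Applying Theorem \ref{diff} along a free sequence with a non-zero limit, we see that the normalisation in (ii) is asymptotic to that of Theorem \ref{main}. The necessity part of Theorem \ref{diff} then shows that every sequence with a non-zero limit is free. It remains to deal with the origin. By Theorem \ref{main}(a) and compactness, there is a $K$ such that, for large $R$,
\[\PP_y(\tau(0,2R)>KR^2)\leq\tfrac12\quad\mbox{whenever }R\leq|y|\leq2R.\]
Let $H(R):=\max_y\EE_y\tau(0,R)<\infty$. Running the walk until it leaves $B(0,R)$, and then for $\lceil KR^2\rceil$ more steps, gives
\[H(2R)\leq H(R)+\lceil KR^2\rceil+\tfrac12H(2R).\]
Thus $H(2R)\leq2H(R)+CR^2$, and so $H(R)=O(R^2)$. It follows that sequences converging to the origin are free too, and there are no traps. By compactness, for each $\varepsilon>0$ there is therefore a $\delta\in(0,1)$ such that $\PP_z(\tau(z,2\delta R)>\varepsilon R^2)\leq1/2$ for all $|z|\leq2R$ and large $R$. The Markov property gives $\EE_y\tau(y,\delta R)\leq2\lceil\varepsilon R^2\rceil$ for $|y|\leq R$, which is (i).
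\end{proof}

\section{Examples}\label{examples}

The following graphs show that an invariance principle alone does not imply a uniform local limit theorem, even in the plane. We write $H_n$ for the lattice $n^{-1}\mathbb{Z}^2$ with unit weights. In each example the limit is a Brownian motion and $\nu$ is Lebesgue measure.

\subsection{Traps}

Start from $\sqrt2\,\mathbb{Z}^2$ with unit weights. For each $j\geq1$, join a new vertex $b_j$, placed in an adjacent face, to $\sqrt2(j,0)$ by an edge of weight $4^{-j}$, and give $b_j$ a loop of weight $2^{-j}$. Each lattice step from $\sqrt2(j,0)$ is delayed by a time of mean $O(2^{-j})$. The total delay during $n$ lattice steps from the origin therefore has mean $O(\log n)$, and the hypotheses of Theorem \ref{single} hold. However, the mean holding time at $b_j$ exceeds $2^j$, so (i) and (ii) fail.

\subsection{Two sheets}

Take $\gamma(n)=n^2$ and two copies of $H_n$, the second translated by $(1/2n,1/2n)$. Join corresponding vertices by edges of weight $n^{-3}$. The walks converge from every sequence $x_n\to x$, but with probability tending to one they do not change copy in time $O(n^2)$. The laws from corresponding vertices are thus asymptotically singular, and Theorem \ref{main}(a) fails. So Assumption \ref{A2} is not automatic without planarity.

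Now give the joining edges, and the edges of the second copy, the weight $w_n:=e^{-n^3}$ instead. The walk leaves the second copy after a geometric time, and with high probability does not return before leaving a given ball. Assumptions \ref{A1} and \ref{A2} are therefore inherited from $H_n$, there are no traps, and (\ref{mesh}) holds. Nevertheless, for $x_n\to x$ and $y_n\to y$ in the second copy, a single path within that copy gives $k^n_t(x_n,y_n)\geq c5^{-n^2t}/w_n\to\infty$. Hence Assumption \ref{A3} cannot be omitted from Theorem \ref{diff}.

\subsection{The diagonal}

Again take $\gamma(n)=n^2$. Join one new vertex $b_n$ to the origin of $H_n$ by an edge of weight $w_n$, and give it a loop of the same weight. These graphs are planar, satisfy (\ref{mesh}) and have no traps. Yet $k^n_t(b_n,b_n)\geq c2^{-n^2t}/w_n\to\infty$. Thus, for general sequences of graphs, both the boundedness in Theorem \ref{main}(c) and the condition $x\neq y$ in Theorem \ref{diff} are needed.

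\subsection{Slower than diffusive scaling}

Let $\gamma=\gamma(n)$ be any sequence with $\gamma/n^2\to\infty$. We construct planar graphs with arcs of diameter $O(1/n)$ for which the walks converge on time scale $\gamma$ from every sequence $x_n\to x$, but the conclusion of Theorem \ref{diff} fails. No weaker bound on the edge lengths can therefore replace (\ref{mesh}).

Set $\lambda:=n\wedge\frac13\log(\gamma/n^2)$. To each vertex of $H_n$, attach a pendant vertex by an edge of weight $4\lambda/n^2$, and give the pendant vertex a loop that brings its total weight to $4\gamma/n^2$. In $tn^2$ lattice steps the walk makes about $t\lambda$ visits to pendant vertices, each of geometric length with mean $\gamma/\lambda$. By the law of large numbers, these steps take time $(1+o(1))t\gamma$ in probability. Hence the walks converge on time scale $\gamma$, and $\beta(n)\sim4\gamma$.

Next let $J:=\lfloor\gamma\rfloor-n^2$. Inside a face adjacent to the origin, draw a path $z_1,\dots,z_J,z_{J+1}=0$, together with edges from $z_i$ to $0$ for $i<J$. Give these the weights
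\[\mu^n_{z_iz_{i+1}}:=\gamma^{2(i-J-1)},\qquad\mu^n_{z_i0}:=\lambda\gamma^{-1}\mu^n_{z_iz_{i+1}}.\]
From any $z_i$, $i\leq J$, the walk jumps to $0$ with probability at least $\lambda/3\gamma$, and so it reaches the lattice in mean time $o(\gamma)$. The new edges at the origin have total weight $O(\gamma^{-2})$, so with high probability they are not used again in time $O(\gamma)$. The walks thus still converge from every sequence $x_n\to x$, and there are no traps.

Let $y_n\in H_n$ converge to $y\neq0$. With probability at least $ce^{-\lambda}$, the walk from $z_1$ runs straight along the path and reaches $0$ at time $J$. By the classical local limit theorem, it then goes to $y_n$ in $n^2$ or $n^2+1$ steps, using lattice edges only, with probability at least $ce^{-\lambda}n^{-2}$. Since $\nu^n(\{y_n\})$ is bounded,
\[k^n_1(z_1,y_n)\geq c\gamma n^{-2}e^{-2\lambda}\geq c(\gamma/n^2)^{1/3}\to\infty.\]

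\end{document}
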